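# Provable training of quantum cellular automata that classify for exponentially many layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a quantum cellular automaton built from the dissipative Ising model can be trained to classify its inputs during a short transient. We prove that, once each qubit has sufficiently many neighbors, the same couplings give a classifier that is both long-lived and trainable. On a ring with interaction range $R$ it works for $e^{cR}$ layers, whatever the width $N$. On expander graphs of fixed degree it works for $e^{cN}$ layers. One measurement reveals the class with exponentially small error, even under weak noise that breaks the symmetry. Gradient descent on a magnetization loss finds this classifier from almost every initialization. It needs $O(1)$ runs for uniform gates and $O(\log N)$ runs for $2N$ site-dependent parameters. The order-parameter loss has no barren plateau anywhere in the exponentially long window.

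**Introduction.—** A dynamics with several attractors sorts its initial conditions into classes. This principle underlies associative memories [2]. It carries over to quantum neural networks and quantum cellular automata (QCA), whose layers implement a dissipative many-body evolution [3,4].

Boneberg, Kochsiek, Perfetto and Lesanovsky [1] applied it to a QCA derived from the dissipative Ising chain [5]. Their tensor-network simulations show bimodal outputs after eight to ten layers for widths $N\le100$, and the successful training of two parameters at $N=20$. At larger depth the signal decays. They left open the relation to metastability, the training of inhomogeneous gates and the effect of noise.

Existing results do not settle these questions. Density classifiers [6] and bistable models of majority-vote type [7] rely on designed multi-qubit rules. Rigorous mean-field theory treats diverging connectivity [8,9], and its error bound $e^{Ct}/N$ [9] is informative only up to $t\sim\log N$. Exponential lifetimes in collective models have been obtained by numerical, instanton and conjectural methods (see Ref. [10]). The bottleneck theorem of Ref. [11] requires information about the stationary state. Nonunital noise and qubit resets can remove barren plateaus [12,13], but the random noisy circuits of Ref. [12] forget their input.

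In this paper we keep the gate form and couplings of Ref. [1] and spread the Ising interaction over a larger, fixed number of neighbors. We prove that the automaton then classifies for exponentially many layers (Theorem 1), and that gradient descent learns it from almost any starting point (Theorem 2). We also show that class labels alone suffice for training, at any depth in the window (Corollary 3). The main tool is an operator inequality for exponential moments, which needs neither detailed balance nor permutation symmetry. Complete proofs are in the Supplemental Material (SM).

**Ising automaton with larger neighborhoods.—** Each layer consists of $N$ qubits on a $q$-regular graph. Let $A_{kj}=1/q$ for neighbors and $A_{kj}=0$ otherwise. We consider two geometries, each with a scale $\mathcal N$.

- *Ring.* Sites at distance at most $R$ are neighbors, $N\ge2R+1$ is arbitrary, and $\mathcal N=R$. Reference [1] treats $R=1$.
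- *Expander.* All eigenvalues of $A$ except one have modulus at most $\lambda$, and $\mathcal N=N$.

For every prime $q-1\equiv1\pmod4$ there are arbitrarily large Cayley graphs with $\lambda\le2\sqrt{q-1}/q$ and diverging girth [14]. Small $\lambda$ is therefore compatible with fixed degree.

A fresh layer starts in the vacuum. The gates of Refs. [1,4],

$$G_k=\mathrm{SWAP}_k\;e^{-i\sqrt{\delta t}\,(J_k\otimes\sigma_k^++\mathrm{h.c.})}\;e^{-i\delta t H_k\otimes 1},\tag{1}$$

are applied in the order $k=1,\dots,N$, with

$$H_k=\frac\Omega2\sigma_k^z-\frac V2\sum_{j>k}A_{kj}\sigma_k^x\sigma_j^x,\qquad J_k=a_k\sigma_k^x+ib_k\sigma_k^y .\tag{2}$$

Tracing out the old layer defines a channel $\Lambda$. As $\delta t\to0$, its iterates approach the evolution under the Lindbladian $\mathcal L$ with these Hamiltonians and jump operators. The trainable parameters are $v_k=(a_k,b_k)$. The *teacher* has $v_k=v_*=(\frac12,-\frac12)$, that is $J_k=\sigma_k^-$, and its decay rate sets the unit of time. The parameters $v_k$ and $-v_k$ give the same channel.

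We allow *noise of strength $\eta$*. Arbitrary channels on one or two of the $N$ data qubits may be inserted between the gates, and they may differ from layer to layer. For each qubit and layer, the diamond distances from the identity of the noise channels touching that qubit must sum to at most $\eta\,\delta t$. This includes coherent errors and symmetry-breaking fields.

We divide each layer into *blocks*. An expander is a single block, and a ring is cut into intervals of length proportional to $R$ (SM, Sec. I B). The magnetization of a set $B$ of sites is

$$M_B=\frac1{|B|}\sum_{k\in B}(\sigma_k^x,\sigma_k^y,\sigma_k^z),$$

which is twice the quantity used in Ref. [1]. We omit the subscript for the whole layer.

**Ergodicity breaking and classification.—** With $h_k=\sum_jA_{kj}\sigma_j^x$, the exact Heisenberg equations read

$$\begin{aligned}
\mathcal L^\dagger\sigma_k^x&=-\Omega\sigma_k^y-2b_k^2\sigma_k^x,\\
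\mathcal L^\dagger\sigma_k^y&=\Omega\sigma_k^x+V\sigma_k^zh_k-2a_k^2\sigma_k^y,\\
\mathcal L^\dagger\sigma_k^z&=-V\sigma_k^yh_k-2(a_k^2+b_k^2)\sigma_k^z+4a_kb_k .
\end{aligned}\tag{3}$$

For the teacher, the associated mean-field equations for a Bloch vector $r=(x,y,z)$ are [1]

$$\dot x=-\Omega y-\tfrac12x,\qquad \dot y=\Omega x+Vhz-\tfrac12y,\qquad \dot z=-Vhy-z-1,\tag{4}$$

with $h=x$. We assume throughout that $\Omega>0$ and $\Delta=\Omega V-\Omega^2-\frac14>0$, which is the mean-field condition for ferromagnetic order. There are then two stable fixed points,

$$r_\pm=\Big(\pm x_*,\ \mp\frac{x_*}{2\Omega},\ -\frac{\Omega^2+1/4}{\Omega V}\Big),\qquad x_*=\frac{\sqrt{2\Delta}}V .$$

The couplings $\Omega=3$, $V=15$ of Ref. [1] give $x_*\approx0.56$. The basins of $r_\pm$ define the two classes. Together they contain almost every pure state on the Bloch sphere (SM, Sec. I A).

**Theorem 1 (classification).** *Fix $\varepsilon>0$ and compact subsets $\mathcal C_\pm$ of the two basins. There are positive constants $c,\eta_0,\lambda_0,\tau,\mathcal N_0$, depending only on these data and on $\Omega,V$, with the following property.*

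*Take a ring, or an expander with $\lambda\le\lambda_0$, such that $\mathcal N\ge\mathcal N_0$. Let $\delta t$, $\eta$ and all distances $\mathrm{dist}(v_k,\{\pm v_*\})$ be at most $\eta_0$. Let the input be a product state with the same Bloch vector $r\in\mathcal C_\pm$ on every site. Then, for every depth $L$ with*

$$\tau\le L\,\delta t\le e^{c\mathcal N},\tag{5}$$

*a measurement on any given block $B$ of the output layer satisfies*

$$\mathrm{Prob}\big(|M_B^x\mp x_*|>\varepsilon\big)\le e^{-c\mathcal N}.\tag{6}$$

For $\varepsilon<x_*$ the sign of one outcome thus gives the class.

The proof rests on two facts. First, the block magnetizations obey closed equations up to an error that is small in operator norm, and hence small in every state, however entangled. Second, these equations contract toward $r_\pm$ at all wavelengths, so the error does not accumulate. Only a collective fluctuation of a whole block can destroy the class, and we show that this has probability $e^{-c\mathcal N}$.

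On expanders the exponential dependence on $N$ is optimal for our noise model at fixed $\delta t$. Depolarizing each qubit with probability $\eta\delta t/2$ per layer is allowed, and it erases the input within about $(2/\eta\delta t)^N$ layers.

The theorem also yields strict symmetry breaking. Take the noiseless teacher on the graphs of Ref. [14] with large fixed $q$, and let $\delta t\to0$. Average the state over $\tau\le t\le e^{cN}$, so that $|\langle\mathcal L^\dagger O\rangle|\le2\|O\|/(e^{cN}-\tau)$. All sites are equivalent and the girth diverges. Subsequential local limits as $N\to\infty$ are therefore states $\omega_\pm$ on the $q$-regular tree. They satisfy $\omega_\pm(\mathcal L^\dagger O)=0$ for all local $O$, and $|\omega_\pm(\sigma_k^x)\mp x_*|\le\varepsilon$. *The nearest-neighbor dissipative Ising model on this Bethe lattice thus has two ferromagnetic stationary states.*

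**Training the classifier.—** As in Ref. [1], we fix the Hamiltonian and train the jump operators on data from the teacher. The sites are divided into $N_g$ groups, and the sites of a group $g$ share the parameters $v_g$. The choice $N_g=1$ gives the two parameters of Ref. [1], and $N_g=N$ gives $2N$ parameters.

We use two training inputs, all spins up and all spins down, and a depth $\lceil T/\delta t\rceil$ with any fixed $T>0$. The loss of group $g$ is

$$\mathscr L_g=\frac12\sum_{\nu=\uparrow,\downarrow}\Big(\langle M_g^z\rangle_\nu-\langle M_g^z\rangle_\nu^{\rm teacher}\Big)^2 .\tag{7}$$

The parameters are confined to a disc $\mathcal D$ centered at the origin, of any radius larger than $|v_*|$. One update reads

$$v_g\ \longrightarrow\ \mathrm{Proj}_{\mathcal D}\big(v_g-\alpha\,\widehat\nabla\mathscr L_g\big).\tag{8}$$

Here $\widehat\nabla$ is the central finite difference with step $\theta$, computed from measured averages. All groups are shifted simultaneously, so an update uses four parameter settings. For $N_g=1$ this is ordinary projected gradient descent. For $N_g>1$ each group descends its own loss.

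**Theorem 2 (training).** *Fix $T$, $\mathcal D$ and $u_0,\eta_1>0$. There are positive constants $\alpha,\theta,n,q_0,\eta_2,C$, independent of $N$, the graph and the groups, with the following property.*

*Let $q\ge q_0$ and $\delta t,\eta\le\eta_2$. Start from any parameters in $\mathcal D$ with $|a_g-b_g|\ge u_0$ for all $g$. For every $\beta\in(0,1)$, performing $n$ updates with a total of $C\log(2N_g/\beta)$ runs of the QCA gives*

$$\max_g\ \mathrm{dist}(v_g,\{\pm v_*\})\le\eta_1$$

*with probability at least $1-\beta$.*

With $\eta_1=\eta_0$, Theorem 1 applies to the trained gates. They therefore classify throughout the window (5), although they were trained at a depth independent of $N$ and $R$.

Only the line $a=b$ is excluded as a starting point. In particular, the training time $T=1$ and the initial point $(-0.15,-1)$ of Ref. [1] are admissible. That point lies in the mean-field paramagnet. Indeed, for $ab>0$ and $z_\infty=2ab/(a^2+b^2)$, the function

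$$(1+Vz_\infty/\Omega)\,x^2+y^2+(z-z_\infty)^2$$

decays exponentially under the mean-field version of Eqs. (3), because the cross terms in its derivative cancel. The order parameter of a deep automaton gives almost no guidance in this region. This is why Eq. (7) uses the $z$-component.

The order-parameter loss of Ref. [1] can also be controlled. For uniform parameters and $P$ inputs it is, up to normalization,

$$\mathscr L^x(v)=\frac1P\sum_{\nu=1}^P\Big(\langle M^x\rangle_\nu-\langle M^x\rangle_\nu^{\rm teacher}\Big)^2 .\tag{9}$$

**Corollary 3 (training at exponential depth).** *Draw the Bloch vectors of the inputs uniformly from the sphere. Let $\mathcal N$ be sufficiently large and $\lambda,\delta t,\eta$ sufficiently small, with noise independent of $v$. The following statements hold throughout a window of the form (5), with constants independent of $N$ and $L$.*

*(i) For almost every training set, the variance of $\mathscr L^x$ and the mean of $|\nabla\mathscr L^x|^2$ over $v\in\mathcal D$ are bounded below by a positive constant.*

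*(ii) Fix $\varepsilon>0$. Draw $n_c=O(\log(2/\beta))$ parameter values uniformly from $\mathcal D$. Run each of them once on each of $\lceil2\varepsilon^{-2}\log(4n_c/\beta)\rceil$ inputs labeled by their class, and keep the value with the fewest errors. With probability at least $1-\beta$, its single-shot error on a new input is at most $2\varepsilon$.*

Dedicated reconstruction algorithms also learn local Lindbladians from logarithmically many samples [15]. Theorem 2 adds that plain descent on a magnetization loss converges globally, at any prescribed training time, to a long-lived classifier.

**Summary and outlook.—** For large but fixed neighborhoods, the transient observed in Ref. [1] becomes an exponentially long classification window that tolerates noise. The classifier is learned in a number of updates independent of the width, also with site-dependent gates.

Our constants are not explicit, and the required range or degree is presumably large. The theorems do not cover the values $R=1$ and $\delta t=0.1$ simulated in Ref. [1], and they do not assert a phase transition in one dimension. Global convergence of gradient descent is proved for the loss (7) and not for the loss (9). It would be interesting to find the smallest degree that supports order, and to decide whether the window becomes infinite for two-dimensional layers.

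**References**

[1] M. Boneberg, S. Kochsiek, G. Perfetto and I. Lesanovsky, arXiv:2509.18262.

[2] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).

[3] K. Beer *et al.*, Nat. Commun. **11**, 808 (2020).

[4] M. Boneberg, F. Carollo and I. Lesanovsky, New J. Phys. **25**, 093020 (2023); Phys. Rev. A **111**, 062405 (2025).

[5] V. R. Overbeck, M. F. Maghrebi, A. V. Gorshkov and H. Weimer, Phys. Rev. A **95**, 042133 (2017).

[6] T. L. M. Guedes, D. Winter and M. Müller, Phys. Rev. Lett. **133**, 150601 (2024); E. Wagner *et al.*, Entropy **27**, 26 (2025).

[7] J. Kazemi and H. Weimer, arXiv:2111.05352; P. Brighi and A. Biella, arXiv:2506.19011.

[8] F. Benatti *et al.*, arXiv:1807.08323; E. Fiorelli *et al.*, arXiv:2302.04155; R. Mattes, I. Lesanovsky and F. Carollo, arXiv:2407.02141.

[9] F. Carollo and I. Lesanovsky, arXiv:2403.17163.

[10] D. D. Noachtar and A. A. Clerk, arXiv:2606.07736.

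[11] T. Rakovszky, B. Placke, N. P. Breuckmann and V. Khemani, arXiv:2412.09598.

[12] A. A. Mele *et al.*, arXiv:2403.13927.

[13] E. Zapusek, I. Rojkov and F. Reiter, arXiv:2507.02043.

[14] A. Lubotzky, R. Phillips and P. Sarnak, Combinatorica **8**, 261 (1988).

[15] I. Arad *et al.*, arXiv:2606.20535; T. Möbus *et al.*, arXiv:2606.23652; L. Lewis, E. Tang and J. Wright, arXiv:2606.30358.

[16] M. Tabor and J. Weiss, Phys. Rev. A **24**, 2157 (1981).

[17] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 2012).

[18] H. Araki, Commun. Math. Phys. **14**, 120 (1969); I. Arad, T. Kuwahara and Z. Landau, J. Stat. Mech. (2016) 033301.

[19] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[20] A. Winter, IEEE Trans. Inf. Theory **45**, 2481 (1999); T. Ogawa and H. Nagaoka, *ibid.* **53**, 2261 (2007).

---

# SUPPLEMENTAL MATERIAL

The constants $C,c$, and those implied by $O(\cdot)$, may change from line to line. They never depend on $N$, $R$, $q$ or $\delta t$. In Sec. I they are also independent of the integer $K$ introduced there. We treat $r_+=(x_*,y_*,z_*)$, since the argument for $r_-$ is the same.

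## I. Mean-field dynamics

### A. The two basins

For any field $h$, Eqs. (4) are the Bloch equations of a decaying qubit, so they preserve the unit ball. On the sphere, $d|r|^2/dt=-(1+z)^2$.

For $h=x$ they form a Lorenz system in a case with a known decaying integral [16]. The quantity $w=z+1-Vx^2/(2\Omega)$ obeys $\dot w=-w$, and eliminating $y$ gives

$$\ddot x+\dot x-\Delta x+\tfrac12V^2x^3=-\Omega Vwx .\tag{S1}$$

The bounded function $\frac12\dot x^2-\frac12\Delta x^2+\frac18V^2x^4$ has derivative $-\dot x^2+O(e^{-t})$. Hence $\int_0^\infty\dot x^2dt<\infty$. All derivatives of $x$ are bounded, so $\dot x\to0$ and $\ddot x\to0$. By Eq. (S1), every trajectory converges to $r_+$, to $r_-$ or to $(0,0,-1)$.

At the last point the eigenvalues are $-1$ and the roots of $\omega^2+\omega-\Delta$. It is a hyperbolic saddle, so its stable set has zero volume. The flow is transverse to the sphere away from the south pole. A subset of the sphere of positive area therefore sweeps out positive volume, and cannot lie in the stable set. Almost every pure state thus converges to $r_+$ or $r_-$.

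### B. Closed equations for blocks

On a ring, fix an integer $K$ and assume $R\ge2K^2$. Cut the ring into $\lceil KN/R\rceil$ intervals whose lengths differ by at most one. These lengths are $(R/K)(1+O(1/K))$. Set $\bar A_{BB'}=1/(2K-1)$ if the cyclic distance of $B$ and $B'$, counted in blocks, is less than $K$, and $\bar A_{BB'}=0$ otherwise. For rings we define $\lambda=1/K$.

On an expander there is one block, and we set $K=1$ and $\bar A=1$. In both cases $\ell$ denotes the smallest block size, so $\ell\ge c\mathcal N/K$.

Let $f(m)$ be the vector field on configurations $m=(m_B)$ of Bloch vectors given by Eqs. (4) with $h=(\bar Am^x)_B$. Polynomials are evaluated on the operators $M_B$ in symmetric order. The teacher's Lindbladian $\mathcal L_*$ satisfies

$$\|\mathcal L_*^\dagger M_B^\mu-f_B^\mu(M)\|\le C(\lambda+1/\ell).\tag{S2}$$

On the ring, for $k\in B$, the coefficient vectors of $h_k$ and $(\bar AM^x)_B$ have $\ell^1$ distance $O(1/K)$. Inserting this into Eqs. (3) gives (S2). Reordering the products costs $O(1/\ell)$.

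On the expander, the matrix $A_{kj}-1/N$ has norm at most $\lambda$. For unit vectors $\phi,\phi'$ this gives the operator form of the expander mixing lemma,

$$\Big|\sum_{k,j}\big(A_{kj}-\tfrac1N\big)\langle\sigma_k^\mu\phi|\sigma_j^x\phi'\rangle\Big|\le\lambda N .$$

Hence $N^{-1}\sum_k\sigma_k^\mu h_k$ is within $\lambda$ of $M^\mu M^x$, and (S2) follows again.

### C. Contraction of the block flow

The flow $\Phi_t$ of $f$ preserves the product of unit balls, to which we restrict all configurations. There, $\|\partial f_B/\partial m_{B'}\|\le C(1+\bar A)_{BB'}$. The Jacobian of $\Phi_t$ is therefore bounded entrywise by $e^{Ct(1+\bar A)}$. The matrix $\bar A$ is stochastic with range less than $K$, and $\sum_{i\ge\nu}(Ct)^i/i!\le e^{eCt-\nu}$. For every integer $\nu\ge0$ we obtain

$$\sum_{B':\,\mathrm{dist}(B,B')\ge\nu K}\ \sup_m\Big\|\frac{\partial\Phi_t(m)_B}{\partial m_{B'}}\Big\|\le e^{C_1t-\nu}.\tag{S3}$$

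Write $\mathcal B(r,\varrho)=\{m:\max_B|m_B-r|\le\varrho\}$.

**Lemma 1.** *There are $\varrho\in(0,\varepsilon/2]$, $\varrho_0>0$ and $\tau>0$, independent of $K$ and of the number of blocks, such that for $\tau\le t\le3\tau$*

$$\Phi_t\,\mathcal B(r,2\varrho')\subset\mathcal B(r_+,\varrho/2).$$

*This holds for the pair $(r,\varrho')=(r_+,\varrho)$ and for all pairs $(r,\varrho_0)$ with $r\in\mathcal C_+$. We call these pairs admissible.*

*Proof.* On an eigenspace of $\bar A$ with eigenvalue $\mu\in[-1,1]$, the linearization at $r_+$ is

$$\mathsf M(\mu)=\begin{pmatrix}-\frac12&-\Omega&0\\ \Omega+\mu Vz_*&-\frac12&Vx_*\\ -\mu Vy_*&-Vx_*&-1\end{pmatrix}.$$

With $E=(1-\mu)(\Omega^2+\frac14)\ge0$, its characteristic polynomial is

$$\omega^3+2\omega^2+(1+2\Delta+E)\,\omega+E+(1+\mu)\Delta .$$

All coefficients are positive, and the Hurwitz determinant is $2+(3-\mu)\Delta+E>0$. Thus $\mathsf M(\mu)$ is stable for every $\mu\in[-1,1]$. By compactness, $g_t(\mu)=e^{t\mathsf M(\mu)}$ obeys $\|g_t\|\le Ce^{-ct}$. Duhamel's formula then gives $\|\partial_\mu g_t\|\le Cte^{-ct}$.

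To pass to the maximum norm, write $g_t(\bar A)=g_t(0)+\bar A\,\tilde g_t(\bar A)$, where $\|\tilde g_t\|\le Cte^{-ct}$ on $[-1,1]$. A row of the second term has Euclidean norm at most $Cte^{-ct}/\sqrt{2K-1}$. Apply Cauchy–Schwarz to its entries at distance below $\nu K$, and (S3) to the remaining ones. This yields

$$\|g_t(\bar A)\|_{\infty\to\infty}\le C(1+\sqrt\nu\,t)e^{-ct}+e^{C_1t-\nu}.$$

For $\nu=\lceil(C_1+1)t\rceil$ the right side tends to zero. It is therefore at most $1/8$ for all $t\ge\tau_1$, with some $\tau_1$.

For $m\in\mathcal B(r_+,2\varrho)$ and $t\le2\tau_1$, the trajectory stays within $O(\varrho)$ of $r_+$ by (S3). Since $f$ is quadratic, it differs from the linearized trajectory by $O(\varrho^2)$. For small $\varrho$ the inclusion thus holds for $\tau_1\le t\le2\tau_1$, and by iteration for all $t\ge\tau_1$.

Uniform configurations follow Eqs. (4) with $h=x$. Since $\mathcal C_+$ is compact, there is $\tau\ge\tau_1$ such that all trajectories from $\mathcal C_+$ lie within $\varrho/4$ of $r_+$ for $t\ge\tau$. By (S3), the choice $\varrho_0=\varrho e^{-3C_1\tau}/8$ completes the proof. ∎

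## II. Exponential moments under one layer

This section gives an operator version of the exponential estimates used for classical metastability [17].

Expand an operator in Pauli strings, $F=\sum_Pc_PP$. Its *degree* is the largest support size that occurs. Define

$$|F|=\sum_P|c_P|,\qquad |F|_k=\sum_{P\ni k}|c_P|,\qquad |F|_S=\sum_{k\in S}|F|_k .$$

Then $\|F\|\le|F|$ and $\sum_k|F|_k\le\deg(F)\,|F|$. We call a Hermitian $F$ *macroscopic* if its degree, $|F|$ and $\ell\max_k|F|_k$ are bounded by constants. A fixed real polynomial in a fixed number of block magnetizations is macroscopic. For a vector of operators, $|M_B-r|^2$ always means $\sum_\mu(M_B^\mu-r^\mu)^2$.

### A. Decomposition of a layer

The operator $H_k$ acts only on sites that have not yet been swapped. On the data qubits, $G_k$ therefore acts as $e^{-i\delta tH_k}$ followed by a one-qubit channel. That channel has Kraus operators $\cos\Theta$ and $-i\sqrt{\delta t}\,J_k\sin\Theta/\Theta$, with $\Theta^2=\delta tJ_k^\dagger J_k$. Up to $O(\delta t^2)$, it is the identity plus $\delta t$ times the dissipator of $J_k$.

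Replace each $e^{-i\delta tH_k}$ by a Trotter product of one- and two-qubit rotations. Our estimates are uniform in the number of Trotter steps, so Eq. (S6) and Lemma 2 hold in the limit as well.

Including the noise, $\Lambda^\dagger$ is now a product of unital positive maps $\mathcal E_i=\mathrm{id}+D_i$, numbered in the order in which they act on observables. The map $D_i$ has completely bounded norm $d_i$ and acts on a set $S_i$ of at most two sites. It annihilates every string that avoids $S_i$. Hence $|D_iF|\le Cd_i|F|_{S_i}$, and for $F$ of bounded degree,

$$\sum_{i:\,k\in S_i}d_i\le C\delta t,\qquad \Big\|\sum_iD_iF-\delta t\,\mathcal L^\dagger F\Big\|\le C\delta t(\delta t+\eta)|F| .\tag{S4}$$

Set $w_k(F)=\sum_i|D_iF|_k$. Then

$$\sum_i|D_iF|+\sum_kw_k(F)\le C\delta t|F|,\qquad w_k(F)\le C\delta t\max_j|F|_j .\tag{S5}$$

The first bound follows by summing $|D_iF|\le Cd_i|F|_{S_i}$. For the second, the terms with $k\in S_i$ contribute at most $C\delta t\max_j|F|_j$. The other terms come from strings of $F$ that contain $k$ and meet $S_i$, and they contribute at most $C\delta t|F|_k$.

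Let $F^{(i)}=F+\sum_{j\le i}D_jF$. Then $\mathcal E_iF^{(i-1)}-F^{(i)}=D_i(F^{(i-1)}-F)$, which has norm at most $Cd_i\sum_{k\in S_i}w_k(F)$. The maps $\mathcal E_i$ are contractions, so summing over $i$ gives

$$\|\Lambda^\dagger F-F-\delta t\,\mathcal L^\dagger F\|\le C\delta t(\delta t+\eta)|F| .\tag{S6}$$

### B. The operator inequality

**Lemma 2.** *Let $F,F'$ be macroscopic and let $s>0$ be smaller than a suitable constant.*

*(a) If $F\le F'+\zeta$, then $e^{s\ell F}\le e^{s\ell(\zeta+Cs|F'-F|)}\,e^{s\ell F'}$.*

*(b) Let the layer satisfy the assumptions of Theorem 1. If $(F'-F)/\delta t$ is macroscopic and $F+\delta t\,\mathcal L_*^\dagger F\le F'+\zeta\delta t$, then*

$$\Lambda^\dagger\big[e^{s\ell F}\big]\le e^{s\ell\,\delta t\,[\zeta+C(s+\eta_0)]}\;e^{s\ell F'} .\tag{S7}$$

*Proof.* We start from a standard commutator estimate [18]. Let $X$ have bounded degree and $\max_k|X|_k=O(s)$. Let $P$ be a string supported in a set $S$ of bounded size. We have $|[X,P]|\le2|X|_S$, and after $n$ commutators all strings have length $O(n)$. Hence $|\mathrm{ad}_X^nP|\le C^nn!\,s^{n-1}|X|_S$. For small $s$ and $|u|\le\frac12$, summing the series gives, in operator norm,

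$$e^{uX}Pe^{-uX}=P+u[X,P]+O(s|X|_S).\tag{S8}$$

In particular, $e^{uX}Ye^{-uX}=Y+O(s|Y|)$ for every $Y$ of bounded degree.

(a) Put $Y=s\ell(F-F')$ and $X=s\ell F'+tY$ for $0\le t\le1$. Then

$$\frac d{dt}e^{X}=e^{X/2}\Big(\int_{-1/2}^{1/2}e^{uX}Ye^{-uX}du\Big)e^{X/2}\le(s\ell\zeta+Cs|Y|)\,e^{X},$$

because the integral is Hermitian and equals $Y+O(s|Y|)$. Integrating in $t$ proves (a).

(b) Put $X_0=s\ell F$, $Y_i=D_iX_0$, $X_i=X_{i-1}+Y_i$ and $w_k=w_k(X_0)$. By (S5), $|X_i|_k\le|X_0|_k+w_k=O(s)$, so (S8) applies to $X=X_{i-1}$.

Write $D_i[O]=\sum c_{PQ}POQ$ with strings $P,Q$ on $S_i$. Here $\sum|c_{PQ}|\le Cd_i$, and $\sum c_{PQ}PQ=0$ by unitality. Therefore

$$\begin{aligned}
e^{-X/2}\mathcal E_i[e^X]e^{-X/2}&=1+\sum c_{PQ}\,(e^{-X/2}Pe^{X/2})(e^{X/2}Qe^{-X/2})\\
&=1+\sum c_{PQ}\big(PQ+PXQ-\tfrac12\{X,PQ\}\big)+O(sd_i|X|_{S_i})\\
&=1+D_iX+O(sd_i|X|_{S_i}).
\end{aligned}$$

Since $|Y_i|=O(s)$, the Dyson series and (S8) also give

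$$e^{-X/2}e^{X+Y_i}e^{-X/2}=1+Y_i+O(s|Y_i|)\ \ge\ \tfrac12 .$$

Both left sides are Hermitian, and $D_iX-Y_i=D_i(X-X_0)$. They thus differ in norm by at most

$$e_i=Cd_i\sum_{k\in S_i}\big(w_k+s|X_0|_k\big).$$

It follows that $\mathcal E_i[e^{X_{i-1}}]\le(1+2e_i)e^{X_i}$. The subsequent maps are positive and preserve this inequality. By (S4) and (S5), $\sum_ie_i\le Cs\ell\,\delta t(\delta t+s)$. Hence

$$\Lambda^\dagger[e^{s\ell F}]\le e^{Cs\ell\delta t(\delta t+s)}e^{s\ell\tilde F},\qquad \tilde F=F+\sum_iD_iF .$$

The operator $\tilde F$ is macroscopic and $|F'-\tilde F|\le C\delta t$. Moreover $\|(\mathcal L^\dagger-\mathcal L_*^\dagger)F\|\le C\eta_0$, so (S4) gives $\tilde F\le F'+\delta t(\zeta+C\eta_0)$. Applying (a) to $\tilde F$ and $F'$ proves (S7). ∎

## III. Proof of Theorem 1

We use a form of the classical limit of large spins [19]. Suppose a real polynomial $\psi$ in a fixed number of Bloch vectors is nonnegative on the product of unit balls. Then

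$$\psi(M)\ge-o(1)\qquad(\ell\to\infty),\tag{S9}$$

uniformly over polynomials with bounded degree and coefficients.

To see this, take a sequence of counterexamples with $\ell\to\infty$ and convergent coefficients. Consider bounded operator sequences modulo those tending to zero. The commutators of the $M_B^\mu$ are $O(1/\ell)$, and $|M_B|^2\le1+2/\ell$. In the quotient these operators therefore generate a commutative $C^*$-algebra, with joint spectrum in the product of balls. The limiting polynomial is a positive element of it, which is a contradiction. As a consequence of (S9), any polynomial obeys $\|\psi(M)\|\le\sup|\psi|+o(1)$.

Let $\Pi_B(r,\varrho)$ be the spectral projector onto $|M_B-r|^2\le\varrho^2$. Projectors of different blocks commute.

### A. One stage

**Lemma 3.** *There are $\lambda_0,\eta_0,c'>0$ and an integer $D$ such that the following holds for large $\ell$, with $K=\lceil1/\lambda_0\rceil$ on rings. Let $(r,\varrho')$ be admissible. Let $\rho$ be supported in the range of $\Pi_B(r,\varrho')$ for every $B$ within distance $D$ of $B_0$. If $\tau\le n\delta t\le3\tau$, then the state $\rho'$ after $n$ layers satisfies*

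$$\mathrm{Tr}\,\rho'\,[1-\Pi_{B_0}(r_+,\varrho)]\le e^{-c'\ell}.$$

*Proof.* Let $\mathcal W$ be the set of blocks within distance $D=(\nu+1)K$ of $B_0$. Define $f^{\mathcal W}$ by dropping from $\bar Am^x$ the terms outside $\mathcal W$. This changes $f_B$ only at distance larger than $\nu K$ from $B_0$. The flow $\Phi^{\mathcal W}_t$ also obeys (S3). For fixed $K$ and $D$, only finitely many such systems occur as $N$ varies.

The smooth function

$$\varphi(t,m)=|\Phi_t^{\mathcal W}(m)_{B_0}-r_+|^2,\qquad 0\le t\le3\tau,$$

solves $\partial_t\varphi=f^{\mathcal W}\cdot\nabla\varphi$. Differentiating $\varphi(t-u,\Phi_u(m))$ in $u$ and using (S3) gives

$$\big|\varphi(t,m)-|\Phi_t(m)_{B_0}-r_+|^2\big|\le C\tau e^{3C_1\tau-\nu}.\tag{S10}$$

Approximate $\varphi$ in the $C^1$ norm by a polynomial $\psi(t,m)$. By subtracting the error at $t=0$, we can arrange that $\psi(0,m)=|m_{B_0}-r_+|^2$.

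On macroscopic operators, $\mathcal L_*^\dagger$ obeys the product rule up to $O(1/\ell)$, because

$$\mathcal L^\dagger(FF')-(\mathcal L^\dagger F)F'-F\,\mathcal L^\dagger F'=\sum_k[J_k^\dagger,F][F',J_k].\tag{S11}$$

The operators $\mathcal L_*^\dagger M_B^\mu$ are macroscopic, and macroscopic operators commute up to $O(1/\ell)$. Hence

$$\mathcal L_*^\dagger\psi(t,M)=\sum_{B,\mu}\frac{\partial\psi}{\partial m_B^\mu}(t,M)\;\mathcal L_*^\dagger M_B^\mu+O(1/\ell).$$

Combining this with (S2), (S3) and (S9) yields

$$\|\mathcal L_*^\dagger\psi(t,M)-(\partial_t\psi)(t,M)\|\le C_2e^{3C_1\tau}(\lambda+e^{-\nu})+\epsilon_\psi+o(1).\tag{S12}$$

Here $C_2$ is independent of $K$ and $\nu$, and $\epsilon_\psi$ tends to zero with the approximation error.

Choose first $\lambda_0$, then $\nu$, then $\psi$, so that three conditions hold:

1. The right side of (S12) is at most $\varrho^2/(30\tau)$ for large $\ell$.
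2. $\psi\le5$ on the whole domain.
3. $\psi(t,m)\le\varrho^2/3$ if $\tau\le t\le3\tau$ and $|m_B-r|\le2\varrho'$ for all $B\in\mathcal W$.

The third condition can be met by Lemma 1 and (S10), after extending $m$ by $r$ outside $\mathcal W$.

Put $F_i=\psi((n-i)\delta t,M)$, so that $F_n=|M_{B_0}-r_+|^2$. By (S12) and Taylor's theorem in $t$, Lemma 2(b) applies to $F=F_i$ and $F'=F_{i-1}$ with $\zeta=\varrho^2/(30\tau)+C\delta t$. After $n$ applications,

$$\mathrm{Tr}\,\rho'e^{s\ell F_n}\le e^{s\ell[\varrho^2/10+C(s+\eta_0)]}\ \mathrm{Tr}\,\rho\,e^{s\ell F_0}.\tag{S13}$$

Choose an integer $p$ with $5|\mathcal W|4^{-p}\le\varrho^2/6$, and set

$$U=\frac{\varrho^2}3+5\sum_{B\in\mathcal W}\Big(\frac{|M_B-r|^2}{4\varrho'^2}\Big)^p .$$

Conditions 2 and 3, together with (S9), give $F_0\le U+o(1)$. The state $\rho$ is supported in the spectral subspace $U\le\varrho^2/2$. Lemma 2(a) and (S13) therefore imply

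$$\mathrm{Tr}\,\rho'e^{s\ell F_n}\le\exp\Big\{s\ell\Big[\tfrac35\varrho^2+C(s+\eta_0)+o(1)\Big]\Big\}.$$

Finally, choose $s$ and $\eta_0$ small and $\ell$ large, so that the square bracket is at most $\frac34\varrho^2$. Markov's inequality proves the lemma with $c'=s\varrho^2/4$. ∎

### B. Input, iteration and readout

*Input.* Expand $|M_B-r|^{2p}$ into products of the centered operators $\sigma_k^\mu-r^\mu$. In the product state, a term vanishes unless every site in it occurs at least twice. For $p\le|B|$, at most $\binom{|B|}{p}p^{2p}\le(ep|B|)^p$ site sequences remain. There are $3^p$ sequences of components, and each product has norm at most $4^p$. Hence

$$\langle|M_B-r|^{2p}\rangle\le(12ep/\ell)^p.$$

With $p=\lfloor\varrho_0^2\ell/(12e^2)\rfloor$, Markov's inequality gives $\langle1-\Pi_B(r,\varrho_0)\rangle\le e^{-c'\ell}$, after decreasing $c'$ if necessary.

*Iteration.* We may assume $\delta t\le\tau$. Any depth with $L\delta t\ge\tau$ then splits into $n\le L\delta t/\tau$ stages with durations in $[\tau,3\tau]$.

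Fix the output block $B_0$. For $1\le i\le n$, let $\Pi^{(i)}$ be the product of the projectors $\Pi_B(r_+,\varrho)$ over all blocks within distance $(n-i)D$ of $B_0$. Define $\Pi^{(0)}$ in the same way from $\Pi_B(r,\varrho_0)$.

We compare the true evolution with one in which the state is projected with $\Pi^{(i)}$ after stage $i$, for $i=0,\dots,n$, without normalization. By the input bound, Lemma 3 and the union bound for commuting projectors, each projection removes a weight of at most $(2nD+1)e^{-c'\ell}$.

The gentle measurement lemma [20] states that $\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{\mathrm{Tr}\,\rho(1-\Pi)}$ for $\rho\ge0$ with $\mathrm{Tr}\,\rho\le1$. Channels contract the trace norm. The two final states therefore differ by at most

$$2(n+1)\sqrt{2nD+1}\;e^{-c'\ell/2}.\tag{S14}$$

This bound does not involve the total number of blocks.

*Readout.* The projected final state is supported in the range of $\Pi_{B_0}(r_+,\varrho)$. We have $(M_{B_0}^x-x_*)^2\le|M_{B_0}-r_+|^2$ as operators. By Lemma 2(a) and Markov's inequality, the event $|M_{B_0}^x-x_*|>2\varrho$ has weight at most $e^{s\ell(-3\varrho^2+Cs)}$ in that state. This is at most $e^{-s\ell\varrho^2}$ for small $s$.

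Recall that $2\varrho\le\varepsilon$, and that $\ell$ is at least a fixed multiple of $\mathcal N$. For sufficiently small $c$, large $\mathcal N$ and $n\le e^{c\mathcal N}/\tau$, the readout bound and (S14) add up to at most $e^{-c\mathcal N}$. This proves Theorem 1. ∎

## IV. Proofs of the training results

### A. The loss in closed form

Let all $v_k$ lie within distance one of $\mathcal D$, and let the input be all up or all down. Consider the operators

$$O=\sum_jA_{kj}(\gamma_j\sigma_j^x+\gamma_j'\sigma_j^y),\qquad \gamma_j,\gamma_j'\in[-1,1].$$

They include the fields $h_k$. Let $Q_i$ be the maximum of $\langle O^2\rangle$ on layer $i$, taken over $k$ and the coefficients. Initially $Q_0\le2/q$.

By Eqs. (3), $\mathcal L^\dagger O$ is a bounded multiple of an operator of the same kind, plus $V\sum_jA_{kj}\gamma_j'\sigma_j^zh_j$. Since $(\sigma_j^zh_j)^2=h_j^2$, the triangle inequality gives $\langle(\mathcal L^\dagger O)^2\rangle\le CQ_i$. Equation (S11) and Cauchy–Schwarz then give $\langle\mathcal L^\dagger(O^2)\rangle\le C(Q_i+1/q)$. By (S6),

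$$Q_{i+1}\le(1+C\delta t)Q_i+C\delta t\,\xi^2,\qquad \xi^2=1/q+\delta t+\eta .$$

Hence $Q_i=O(\xi^2)$ up to the training depth, and $\langle\sigma_k^yh_k\rangle=O(\xi)$. Here and below the constants depend on $T$ and $\mathcal D$.

Introduce $u=a-b$, $w=a+b$ and

$$\Gamma=u^2+w^2,\qquad p=1-e^{-\Gamma T},\qquad \chi=\frac{u^2-w^2}\Gamma .$$

By the last of Eqs. (3) and by (S6), $\langle\sigma_k^z\rangle$ follows the Euler scheme for $\dot z=-\Gamma(z+\chi)+O(\xi)$. At the output,

$$\langle\sigma_k^z\rangle_{\uparrow,\downarrow}=\pm(1-p)-p\chi+O(\xi),$$

with $p$ and $\chi$ evaluated at $v_k$. The teacher has $\chi=1$ and $p=p_*=1-e^{-T}$. Therefore, uniformly in the parameters of all other groups,

$$\mathscr L_g=\mathscr L_0(v_g)+O(\xi),\qquad \mathscr L_0=(p-p_*)^2+(p\chi-p_*)^2 .\tag{S15}$$

The function $\mathscr L_0$ is smooth, because $p/\Gamma$ is an entire function of $\Gamma$. It vanishes only at $\pm v_*$.

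### B. Proof of Theorem 2

Let $C_H$ bound the Hessian of $\mathscr L_0$ within distance one of $\mathcal D$. Set $\alpha=1/(2C_H)$ and $\Psi(v)=\mathrm{Proj}_{\mathcal D}(v-\alpha\nabla\mathscr L_0(v))$. The standard descent inequality reads

$$\mathscr L_0(\Psi v)\le\mathscr L_0(v)-\frac{|\Psi v-v|^2}{2\alpha}.$$

The steps of the exact iteration thus tend to zero, and its limit points are fixed points of $\Psi$.

*Fixed points.* We have $\chi=\cos2\phi$, where $\phi$ is the polar angle of $(u,w)$. At a nonzero fixed point the angular derivative of $\mathscr L_0$ vanishes. This leaves three cases:

| Case | $\frac12\partial_p\mathscr L_0$ |
|---|---|
| $\chi=1$ | $2(p-p_*)$ |
| $\chi=-1$ | $2p$ |
| $p\chi=p_*$ | $p-p_*$ |

The variable $p$ has positive radial derivative. On the boundary of $\mathcal D$ we have $p>p_*$, so in all three cases the update points strictly inward. In the interior, $\partial_p\mathscr L_0=0$ forces $p=p_*$ and $\chi=1$. The fixed points are therefore $0$ and $\pm v_*$, and every orbit converges to one of them.

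*The origin is avoided.* Since $\mathscr L_0$ is even in $u$, a gradient step multiplies $u$ by $1-\alpha e(v)$, where $e$ is continuous and $|e|\le C_H$. The projection multiplies $u$ by a positive number. Hence $u$ stays nonzero if it is nonzero initially.

Near the origin, $\mathscr L_0=2p_*^2-4p_*Tu^2+O(|v|^4)$, so $e(0)<0$. In a neighborhood of the origin, $|u|$ therefore increases at every step. An orbit with $u\ne0$ cannot converge to $0$, and so it converges to $v_*$ or $-v_*$.

*Uniformity.* On the compact set $\{v\in\mathcal D:|u|\ge u_0\}$, the continuous functions $\mathscr L_0\circ\Psi^n$ decrease pointwise to zero. By Dini's theorem they converge uniformly. We fix $n$ such that $\Psi^nv$ lies within $\eta_1/2$ of $\{\pm v_*\}$ for every $v$ in this set.

*Finite differences and shot noise.* One run, measured in the $z$-basis, gives a sample of every $M_g^z$. Use $n_s$ runs for each of the two inputs, four settings and $n$ updates. By Hoeffding's inequality, all $8nN_g$ averages lie within $\xi'$ of their expectations, except with probability at most $16nN_ge^{-n_s\xi'^2/2}$.

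On this event, (S15) shows that every estimated gradient differs from $\nabla\mathscr L_0(v_g)$ by $O(\theta+(\xi+\xi')/\theta)$. The map $\Psi$ is 2-Lipschitz. After $n$ updates, the deviation from the exact orbit is therefore at most

$$C\,2^n\Big(\theta+\frac{\xi+\xi'}\theta\Big).$$

Choose first $\theta\le1$, and then $\xi'$, $q_0$ and $\eta_2$, so that this is at most $\eta_1/2$. Taking $n_s=\lceil2\xi'^{-2}\log(16nN_g/\beta)\rceil$ proves Theorem 2. ∎

### C. Proof of Corollary 3

(i) The point $v_*/\sqrt2$ describes pure decay at rate $\frac12$. After a rescaling of time, Theorem 1 and Sec. I A apply to it. Its order parameter is $x_*'=\sqrt{2(\Delta+3/16)}/V$, so $d=x_*'-x_*>0$.

Almost surely, every training input lies in one of the two basins for both decay rates. Apply Theorem 1 at both points with $\varepsilon=d/12$. For large $\mathcal N$, each expectation $\langle M^x\rangle_\nu$ is within $2\varepsilon$ of the relevant fixed-point value. Hence $\mathscr L^x\le d^2/9$ on a disc around $v_*$, and $\mathscr L^x\ge4d^2/9$ on a disc around $v_*/\sqrt2$.

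The radii of these discs are independent of $N$ and $L$, which bounds the variance from below. The Poincaré inequality on $\mathcal D$, $\mathrm{Var}\,\mathscr L^x\le C\,\mathbb E|\nabla\mathscr L^x|^2$, gives the gradient bound.

(ii) By Sec. I A we can choose compact sets $\mathcal C_\pm$ that cover all but a fraction $\varepsilon/2$ of the sphere. Predict the class from the sign of $M_B^x$ on a fixed block. Apply Theorem 1 with accuracy $x_*/2$. For large $\mathcal N$, every $v$ in a fixed disc around $v_*$ then has error probability at most $\varepsilon$.

With probability at least $1-\beta/2$, one of $n_c=O(\log(2/\beta))$ random candidates lies in this disc. By Hoeffding's inequality and the union bound, with probability at least $1-\beta/2$ all empirical error rates are within $\varepsilon/2$ of the true ones. When both events occur, the selected candidate has error at most $2\varepsilon$. ∎
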